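\documentclass[abstract=true]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thm}[dfn]{Theorem}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\d{\,\mathrm{d}}
\def\Cdim{C_{\mathrm{dim}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Catastrophic Overfitting and Inconsistency of Gaussian Kernel
Interpolation in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
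\maketitle

\begin{abstract}
We study minimum norm interpolation of $n$ noisy samples with a Gaussian
kernel of width $\gamma$ in a fixed dimension. Calculations based on a
non-rigorous universality ansatz predict that its risk diverges when $\gamma$
is much larger than the spacing of the sample, and that no sequence of widths
makes it consistent. We prove both predictions. If the support of the input
distribution has box-counting dimension at most $\varrho$, in the sense of a
covering bound, then the risk grows at least like a power of
$n\min\{\gamma,1\}^\varrho$, in expectation and with high probability.
Inconsistency holds for every non-zero target under a mild condition on the
inputs, which covers domains, manifolds and self-similar sets. For non-zero
targets in a Gaussian RKHS it holds for every atomless input distribution.
For inputs with a density we also treat widths selected from the data.
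\end{abstract}

\section{Introduction}

An estimator that fits noisy data exactly can still predict well. This
phenomenon, called benign overfitting, has been established for linear
regression \cite{BLLT} and for kernel methods in growing dimension, see e.g.\
\cite{LR,ZLCL}. In fixed dimension the picture is different. Rakhlin and Zhai
\cite{RZ} showed that interpolation with the Laplace kernel is inconsistent
for every choice of the width, and related results followed for other kernels
of finite smoothness \cite{Buc,HHLS,LZL}.

These arguments do not apply to the Gaussian kernel. They rely on compactly
supported bump functions or on polynomially decaying eigenvalues, and a
Gaussian RKHS has neither. Mallinar et al.\ \cite{Mal} predicted that Gaussian
kernel interpolation overfits \emph{catastrophically}, that is, its risk tends
to infinity. For the uniform distribution on a $\varrho$-dimensional sphere,
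Medvedev, Vardi and Srebro \cite{MVS} predicted that this happens whenever
$\gamma\gg n^{-1/\varrho}$, and that no sequence of widths gives consistency.
Both works use a non-rigorous risk formula, which treats the eigenfunctions of
the kernel as independent Gaussian variables. The rigorous results we know of
assume either inputs on a periodic grid \cite{BBP} or a random feature model
\cite{CLKB}. To the best of our knowledge, both predictions have remained open
for the actual estimator with i.i.d.\ inputs.

In this work we prove them, for input distributions far more general than the
sphere. Our starting point is an idea of Hamm and Steinwart \cite{HS}. They
cover the support by cubes of radius $\gamma$ and use that on every cube the
Gaussian RKHS is a copy of one fixed, nearly finite-dimensional space. The
geometry of the data then enters only through the number of cubes. In
\cite{HS} this gives entropy bounds and upper bounds on the risk of
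regularized estimators. We use the same localization to obtain lower bounds
without regularization. Combined with a commutator inequality, it shows that a
Gaussian kernel matrix cannot have a large cluster of comparable eigenvalues
if there are many points per cube. Such a cluster would act like a ridge term
and absorb the noise. Since it is absent, the expected excess risk is at least
\begin{align*}
\sigma^2\left(\frac{1}{20d}\left(\frac{n}{\text{number of cubes}}
\right)^{\frac1{d+1}}-1\right),
\end{align*}
where $\sigma^2$ is a lower bound on the noise variance. No density and no
information on eigenfunctions is needed.

In addition, we show that the divergence is not caused by rare samples: the
risk stays bounded only with exponentially small probability. Consequently,
searching through a large set of candidate widths does not help.

Section~\ref{sec:prelim} describes the setting. Section~\ref{sec:cat} contains
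the results on catastrophic overfitting and Section~\ref{sec:inc} those on
inconsistency. Both end with a comparison to earlier work. The proofs are in
Appendix~\ref{sec:app}, which starts with the spectral estimates on which they
rest.

\section{Preliminaries}\label{sec:prelim}

Let $\P$ be a distribution on $\R^d\times\R$ with $\E y^2<\infty$. Throughout
we assume that its marginal $\P_X$ on $\R^d$ has no atoms. The target function
is $f^*(x):=\E(y\,|\,x)$, and the excess least-squares risk of $f$ is
$\cE(f):=\norm{f-f^*}_{L_2(\P_X)}^2$. We write $|x|$ for the Euclidean norm
and $\norm{\cdot}_F$ for the Frobenius norm. The noise is described by one of
two assumptions, in which $\sigma>0$.
\begin{description}
\item[(VAR)] $\mathrm{Var}(y\,|\,x)\geq\sigma^2$ for $\P_X$-almost all $x$.
\item[(DEN)] For $\P_X$-almost all $x$, the distribution of $y$ given $x$ has
a density bounded by $1/\sigma$.
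\end{description}

\begin{dfn}
For $X\subset\R^d$ let $\cN(X,\varepsilon)$ be the smallest number of closed
$\ell_\infty$-balls of radius $\varepsilon$ that cover $X$. We set
\begin{align*}
\tau_n(\gamma):=\left(\frac{n}{\cN(\supp\P_X,\gamma)}\right)^{\frac1{d+1}}.
\end{align*}
\end{dfn}

Thus $\tau_n(\gamma)$ is a power of the average number of samples per cube.
The first of the next two assumptions is the notion of intrinsic dimension
used in \cite{HS}. The second is needed only in
Theorem~\ref{thm:incons}(i).
\begin{description}
\item[(DIM)] $\cN(\supp\P_X,\varepsilon)\leq\Cdim\varepsilon^{-\varrho}$ for
some $\Cdim,\varrho>0$ and all $\varepsilon\in(0,1)$.
\item[(MASS)] With the same $\varrho$, every Euclidean ball of radius $r>0$
has $\P_X$-measure at most $C_{\mathrm{mass}}r^\varrho$.
\end{description}

\begin{exa}
Every $\P_X$ with bounded support satisfies (DIM) for $\varrho=d$, and also
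(MASS) if it has a bounded density. Both assumptions hold for bounded
densities on a compact $\varrho$-dimensional submanifold, such as a sphere,
and for the normalized Hausdorff measure on a self-similar set satisfying the
open set condition.
\end{exa}

Finally, let $H_\gamma$ be the RKHS of
$k_\gamma(x,x')=\exp(-\gamma^{-2}|x-x'|^2)$ on $\R^d$, and let
$D=((x_1,y_1),\ldots,(x_n,y_n))$ be drawn from $\P^n$. The inputs are almost
surely distinct, so their kernel matrix is positive definite. We denote by
$f_{D,\gamma}$ the function of minimal $H_\gamma$-norm with
$f_{D,\gamma}(x_i)=y_i$ for all $i$. It is the limit of kernel ridge
regression as the regularization parameter tends to zero, and it lies in the
span of the functions $k_\gamma(\cdot,x_i)$. As in \cite{RZ,Mal,MVS}, its
values are not clipped.

\section{Lower Bounds for Large Widths}\label{sec:cat}

We begin with a bound that holds for every sample size, width and target.

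\begin{thm}\label{thm:mean}
Assume (VAR). Then for all $n\geq1$ and $\gamma>0$ we have
\begin{align*}
\E\,\cE(f_{D,\gamma})\geq\sigma^2\left(\frac{\tau_n(\gamma)}{20d}-1\right).
\end{align*}
Moreover, for every fixed $\gamma$ we have $\E\,\cE(f_{D,\gamma})\to\infty$ as
$n\to\infty$, even if $\supp\P_X$ is unbounded.
\end{thm}

Inserting (DIM) turns this into a rate of divergence.

\begin{cor}\label{cor:rate}
Assume (VAR) and (DIM), and set $c:=\Cdim^{-1/(d+1)}/(20d)$. Then
\begin{align*}
\E\,\cE(f_{D,\gamma})\geq
\sigma^2\Big(c\,\big(n\min\{\gamma,1\}^\varrho\big)^{\frac1{d+1}}-1\Big).
\end{align*}
In particular, the overfitting is catastrophic whenever
$n\gamma_n^\varrho\to\infty$.
\end{cor}

\begin{rmk}
For $\alpha$-smooth targets, the clipped and regularized estimator of
\cite{HS} with $\gamma_n=n^{-1/(2\alpha+\varrho)}$ attains the rate
$n^{-2\alpha/(2\alpha+\varrho)}$ up to logarithms, and its regularization
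parameter may be any sufficiently large negative power of $n$. At the same
width, the risk of the interpolant grows at least like
$n^{2\alpha/((2\alpha+\varrho)(d+1))}$. We do not claim that this exponent is
optimal.
\end{rmk}

A large expectation could be due to rare samples, and it says little about
widths that are chosen after seeing the data. The next theorem addresses both
points.

\begin{thm}\label{thm:prob}
There is an absolute constant $c>0$ such that the following holds for all
$n\geq1$, $\gamma>0$ and $M\geq1$ with $M^2\leq c\,\tau_n(\gamma)/d$. Under
(DEN),
\begin{align*}
\P^n\big(\cE(f_{D,\gamma})\leq M\sigma^2\big)\leq12\exp(-cn/M^2).
\end{align*}
Under (VAR), the same bound holds with $\cE(f_{D,\gamma})$ replaced by its
conditional expectation given $x_1,\ldots,x_n$.
\end{thm}

\begin{cor}\label{cor:select}
Assume (DEN) and (DIM), and let $n\gamma_n^\varrho\to\infty$. Let
$\Gamma_n\subset[\gamma_n,\infty)$ be finite sets of candidates with
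$\log|\Gamma_n|=o(n)$. Then
$\min_{\gamma\in\Gamma_n}\cE(f_{D,\gamma})\to\infty$ almost surely.
\end{cor}

The corollary applies to every rule for selecting a width from $\Gamma_n$,
including a rule that knows $\P$. We now compare these results with the
literature.
\begin{description}
\item[Universality ansatz.] Divergence is predicted in \cite{Mal} for a fixed
width, and in \cite{MVS} for $\gamma_n\gg n^{-1/\varrho}$ on the sphere.
Theorem~\ref{thm:mean} and Corollary~\ref{cor:rate} prove both predictions.
They show that the symmetry of the sphere is not needed.
\item[Random feature models.] Catastrophic overfitting is proved in
\cite{CLKB} for exponentially decaying spectra under a sub-Gaussian design
assumption on the features. We make no assumption on the features.
\item[Finitely many features.] Holzm\"uller \cite{Hol} proved the lower bound
$\sigma^2n/(p+1-n)$ for ridgeless regression with $p\geq n$ features, assuming
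only non-degeneracy. This is the closest distribution-free result, and our use
of exchangeability is in its spirit. It gives no information for $p=\infty$.
\end{description}

\section{Inconsistency for Arbitrary Widths}\label{sec:inc}

It remains to consider widths of the order of the sample spacing or below. Our
first result shows that the noise is already felt once a new input correlates
with its nearest neighbor in the sample.

\begin{prop}\label{prop:nn}
Assume (VAR), and let $x\sim\P_X$ be independent of $D$. Then for all $n\geq1$
and $\gamma>0$,
\begin{align*}
\E\,\cE(f_{D,\gamma})\geq\frac{\sigma^2}{34\,d^{3/2}}
\Big(\E\max_{i\leq n}k_\gamma(x,x_i)^2\Big)^2.
\end{align*}
\end{prop}

For still smaller widths the error comes from the bias. Together, the two
effects rule out consistency.

\begin{thm}\label{thm:incons}
Assume (VAR), $\norm{f^*}_{L_2(\P_X)}>0$, and one of the following conditions.
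\begin{enumerate}
\item[(i)] (DIM) and (MASS) hold.
\item[(ii)] $f^*(x)=\int\e^{\ii\ip{\omega}{x}}\d\mu(\omega)$ for a complex
measure $\mu$ with $\int\e^{\eta|\omega|^2}\d|\mu|(\omega)<\infty$ for some
$\eta>0$.
\end{enumerate}
Then
\begin{align*}
\liminf_{n\to\infty}\ \inf_{\gamma>0}\ \E\,\cE(f_{D,\gamma})>0.
\end{align*}
\end{thm}

\begin{rmk}
Condition (i) does not restrict the target, and condition (ii) does not
restrict $\P_X$. Constants and trigonometric polynomials satisfy (ii). By the
Fourier description of $H_{\gamma_0}$ and the Cauchy--Schwarz inequality, so
does every $f^*\in H_{\gamma_0}$, for any $\gamma_0>0$. Hence in the
well-specified case no atomless input distribution makes the method consistent
for a non-zero target.
\end{rmk}

For inputs with a density, the lower bound holds with high probability and for
many widths at once, so that the width may depend on the data.

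\begin{thm}\label{thm:uniform}
Assume (DEN) and that $\supp\P_X$ is bounded. Assume that $\P_X$ has a density
which is bounded away from zero on a cube $Q$, and that
$\norm{f^*}_{L_2(Q)}>0$. Then there is a $c>0$ such that the following holds
for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] For every $\Gamma_n\subset(0,\infty)$ with $|\Gamma_n|\leq\e^{cn}$
we have $\min_{\gamma\in\Gamma_n}\cE(f_{D,\gamma})\geq c$ with probability at
least $1-\e^{-cn}$.
\item[(ii)] If $d\geq2$ and the density is bounded, then with probability
$1-O(1/n)$ we have $\cE(f_{D,\gamma})\geq c$ simultaneously for all
$0<\gamma\leq\exp(n^{1/3})$.
\end{enumerate}
\end{thm}

\begin{rmk}
The target must be non-zero here, since
$\cE(f_{D,\gamma})\to\norm{f^*}_{L_2(\P_X)}^2$ for fixed $D$ and $\gamma\to0$.
Two extensions are not proved in this paper. Data-dependent selection from a
continuum of widths is covered only under the conditions of part (ii). Also,
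for widths far below the sample spacing we need an assumption on either the
inputs or the target, and we do not know whether both conditions in
Theorem~\ref{thm:incons} can be dropped at once.
\end{rmk}

Again we compare with earlier results.
\begin{description}
\item[Laplace and Sobolev kernels.] In \cite{RZ} inconsistency is shown for
the Laplace kernel in odd dimensions, for data-dependent widths and densities
bounded above and below on a ball. This is extended to a range of Sobolev
kernels in \cite{Buc}, and to fixed kernels of any finite Sobolev smoothness
in \cite{HHLS}. Theorem~\ref{thm:uniform} is a Gaussian counterpart.
\item[Gaussian kernels.] In \cite{BBP} inconsistency is proved for periodic
shift-invariant kernels when the inputs form a uniform grid, so that the
Fourier transform diagonalizes the kernel matrix. For random inputs on the
sphere it is the prediction of \cite{MVS}, which Theorem~\ref{thm:incons}(i)
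proves. We do not address the upper bounds predicted in \cite{MVS}.
\item[Kernels with two scales.] By \cite{HHLS}, the sum of a smooth kernel and
a narrow spike can overfit benignly in fixed dimension. Our results therefore
have to use the specific form of the Gaussian kernel.
\end{description}

\appendix
\section{Proofs and Auxiliary Results}\label{sec:app}

Section~\ref{app:spec} contains the spectral estimates, and
Section~\ref{app:leave} converts them into bounds on interpolation weights.
The last two sections prove the main results. Whenever a single width is
considered, we may rescale the inputs by $\sqrt2/\gamma$. The kernel then
becomes $k(x,x')=\e^{-|x-x'|^2/2}$, and we call its RKHS $H$.

\subsection{Spectral Estimates}\label{app:spec}

Let $Z=\{x_1,\ldots,x_N\}$ consist of distinct points, and let $K$ be its
kernel matrix for the width $\gamma$. For weights $w_1,\ldots,w_N>0$ define
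\begin{align*}
K_w:=(\sqrt{w_iw_j}\,K_{ij})_{i,j},\qquad S:=K_w(I+K_w)^{-1}.
\end{align*}
The trace of $S$ is the familiar effective dimension, see e.g.\ \cite{JAT}. We
need $\tr S(I-S)$ instead, which is a soft count of the eigenvalues of $K_w$
that are of order one.

\begin{thm}\label{thm:spec}
For every $Z$ and all positive weights we have
\begin{align}
\tr S(I-S)&\leq5dN\left(\frac{\cN(Z,\gamma)}{N}\right)^{\frac1{d+1}},
\label{eq:cover}\\
\tr S(I-S)&\leq\sum_{j=1}^N\frac{S_{jj}^2}{w_j}+\frac d3\tr S^3.
\label{eq:point}
\end{align}
\end{thm}

The proof needs two lemmas. We work in rescaled units and put
$k_j:=k(\cdot,x_j)$ and $V:=\mathrm{span}\{k_1,\ldots,k_N\}$. By
\cite[Theorem 4.42]{SC} and translation invariance, for every center
$z\in\R^d$ the functions
\begin{align}\label{eq:onb}
\psi_{z,\nu}(x):=\frac{(x-z)^\nu}{\sqrt{\nu!}}\,\e^{-|x-z|^2/2},
\qquad\nu\in\N_0^d,
\end{align}
form an orthonormal basis of $H$. For multi-indices,
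$|\nu|:=\nu_1+\ldots+\nu_d$. Define linear maps $A_1,\ldots,A_d:V\to V$ by
$A_lk_j:=x_{j,l}k_j$, where $x_{j,l}$ is the $l$-th coordinate of $x_j$, and
set
\begin{align*}
Q_z(g):=\sum_{l=1}^d\norm{(A_l-z_l)g}^2,\qquad g\in V.
\end{align*}

\begin{lem}\label{lem:degree}
For all $g\in V$, $z\in\R^d$ and $l\leq d$ we have
\begin{align*}
Q_z(g)=\sum_\nu|\nu|\,\ip{g}{\psi_{z,\nu}}^2
\qquad\text{and}\qquad
\norm{A_l^*g}^2\leq\norm{A_lg}^2+\norm g^2.
\end{align*}
\end{lem}
\begin{proof}
Write $g=\sum_j\alpha_jk_j$ and $g_\nu:=\ip{g}{\psi_{z,\nu}}$. By the
reproducing property,
\begin{align*}
\ip{(A_l-z_l)g}{\psi_{z,\nu}}
=\sum_j\alpha_j(x_{j,l}-z_l)\psi_{z,\nu}(x_j)=\sqrt{\nu_l+1}\,g_{\nu+e_l}.
\end{align*}
Hence $\norm{(A_l-z_l)g}^2=\sum_\nu\nu_lg_\nu^2$, which gives the first claim.
Now take $z=0$. For $h\in V$ we get
\begin{align*}
\ip{A_lh}{g}=\sum_\nu\sqrt{\nu_l+1}\,h_{\nu+e_l}g_\nu
\leq\norm h\big(\norm{A_lg}^2+\norm g^2\big)^{1/2},
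\end{align*}
which gives the second claim.
\end{proof}

Let $\Sigma:=\sum_jw_j\,k_j\otimes k_j$, acting on $V$, and put
$g_j:=\sqrt{w_j}\,(I+\Sigma)^{-1}k_j$. The next lemma says that the functions
$g_j$ have, on average, low degree when $g_j$ is expanded around $x_j$. The
symmetrization in its proof is modeled on commutator sum rules for
differential operators \cite{HaSt}.

\begin{lem}\label{lem:sumrule}
We have $\sum_jQ_{x_j}(g_j)\leq\frac d3\tr S^3$.
\end{lem}
\begin{proof}
Fix $l$ and write $A:=A_l$. Let $(\varphi_p)$ be an orthonormal eigenbasis of
$\Sigma$ with eigenvalues $\lambda_p>0$. These are also the eigenvalues of
$K_w$, so those of $S$ are $s_p:=\lambda_p/(1+\lambda_p)$. Put
$A_{pq}:=\ip{\varphi_p}{A\varphi_q}$. The operator
$A\Sigma=\sum_jw_jx_{j,l}\,k_j\otimes k_j$ is self-adjoint. Thus
$A_{pq}\lambda_q=A_{qp}\lambda_p$, and $J_{pq}:=A_{pq}/\lambda_p$ is
symmetric. Lemma~\ref{lem:degree} with $g=\varphi_p$ gives
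\begin{align*}
\sum_qJ_{pq}^2(\lambda_p^2-\lambda_q^2)
=\norm{A^*\varphi_p}^2-\norm{A\varphi_p}^2\leq1.
\end{align*}
We multiply by $s_p^3$, sum over $p$ and symmetrize to obtain
\begin{align}\label{eq:sumrule}
\frac12\sum_{p,q}J_{pq}^2(\lambda_p^2-\lambda_q^2)(s_p^3-s_q^3)\leq\tr S^3.
\end{align}
With $G:=(I+\Sigma)^{-1}$ we have
$(A-x_{j,l})g_j=\sqrt{w_j}\,(AG-GA)k_j$, and $AG-GA$ has the entries
$A_{pq}(s_p-s_q)$. Therefore
\begin{align*}
\sum_j\norm{(A-x_{j,l})g_j}^2
&=\sum_{p,q}J_{pq}^2\lambda_p^2\lambda_q(s_p-s_q)^2
=\frac12\sum_{p,q}J_{pq}^2(\lambda_p+\lambda_q)\lambda_p\lambda_q(s_p-s_q)^2\\
&=\frac12\sum_{p,q}J_{pq}^2(\lambda_p^2-\lambda_q^2)(s_p-s_q)\,s_ps_q,
\end{align*}
where we used $\lambda_p\lambda_q(s_p-s_q)=s_ps_q(\lambda_p-\lambda_q)$. Now
$(\lambda_p^2-\lambda_q^2)(s_p-s_q)\geq0$ and
$3s_ps_q\leq s_p^2+s_ps_q+s_q^2$. By \eqref{eq:sumrule} the last expression is
thus at most $\frac13\tr S^3$. Summing over $l$ finishes the proof.
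\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
The operator $\sum_jg_j\otimes g_j=\Sigma(I+\Sigma)^{-2}$ has the eigenvalues
$s_p(1-s_p)\leq1/4$. Hence
\begin{align}\label{eq:bessel}
\sum_j\norm{g_j}^2=\tr S(I-S)\leq\frac N4,\qquad
\sum_j\ip{g_j}{\psi}^2\leq\frac14\quad\text{for all unit vectors }\psi\in H.
\end{align}
Since $\psi_{x_j,0}=k_j$, Lemma~\ref{lem:degree} gives
$\norm{g_j}^2\leq\ip{g_j}{k_j}^2+Q_{x_j}(g_j)$. Moreover
$S_{jj}=w_j\ip{(I+\Sigma)^{-1}k_j}{k_j}$, so that
$\ip{g_j}{k_j}^2=S_{jj}^2/w_j$. Now \eqref{eq:point} follows from
Lemma~\ref{lem:sumrule}.

For \eqref{eq:cover} we localize as in \cite{HS}. Cover $Z$ by
$\cN:=\cN(Z,\gamma)$ cubes, which have radius $\sqrt2$ in rescaled units. Let
$z(j)$ be the center of a cube containing $x_j$. Then $|x_j-z(j)|^2\leq2d$,
and so
\begin{align*}
\sum_jQ_{z(j)}(g_j)\leq2\sum_jQ_{x_j}(g_j)+4d\sum_j\norm{g_j}^2\leq2dN.
\end{align*}
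For every integer $L\geq1$, Lemma~\ref{lem:degree} yields
\begin{align*}
\norm{g_j}^2\leq\sum_{|\nu|<L}\ip{g_j}{\psi_{z(j),\nu}}^2
+\frac1LQ_{z(j)}(g_j).
\end{align*}
Each cube contributes at most $L^d$ functions $\psi_{z,\nu}$ with $|\nu|<L$.
Summing over $j$ and using \eqref{eq:bessel}, we find
$\tr S(I-S)\leq\cN L^d/4+2dN/L$. Let $\tau:=(N/\cN)^{1/(d+1)}\geq1$ and
$L:=\lfloor\tau\rfloor\geq\tau/2$. Then the bound is at most
$N/(4\tau)+4dN/\tau\leq5dN/\tau$.
\end{proof}

\subsection{General Leave-Out Inequalities}\label{app:leave}

We keep $Z$ fixed and put $\Omega:=K^{-1}$. Let $T\subset\{1,\ldots,N\}$. The
interpolant of labels $y_{T^c}$ at the points outside $T$ takes the values
$U_Ty_{T^c}$ at the points in $T$, where
\begin{align}\label{eq:UT}
U_T:=K_{TT^c}K_{T^cT^c}^{-1}=-\Omega_{TT}^{-1}\Omega_{TT^c}.
\end{align}
The second equality follows from $(\Omega K)_{TT^c}=0$ and is classical in
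cross-validation \cite{Dub}. We also use that $1/\Omega_{jj}$ is the squared
distance of $k_j$ from the span of the other $k_i$. Define
\begin{align*}
R_{ij}:=\frac{\Omega_{ij}}{\sqrt{\Omega_{ii}\Omega_{jj}}},\qquad
\delta:=\frac1N\norm{R-I}_F^2,\qquad
b_j:=1-\frac1{\Omega_{jj}},\qquad\beta:=\frac1N\sum_jb_j.
\end{align*}
Then $\max_{i\neq j}K_{ij}^2\leq b_j<1$. Pairing the terms $(i,j)$ and $(j,i)$
and using the AM--GM inequality gives
\begin{align}\label{eq:sym}
\frac1N\sum_j\norm{U_{\{j\}}}_F^2
=\frac1N\sum_{i\neq j}\frac{\Omega_{ij}^2}{\Omega_{jj}^2}\geq\delta.
\end{align}

\begin{lem}\label{lem:delta}
We have
\begin{align*}
1+\delta\geq\frac1{20d}\left(\frac N{\cN(Z,\gamma)}\right)^{\frac1{d+1}}
\qquad\text{and}\qquad\delta\geq\frac{\beta^2}{34\,d^{3/2}}.
\end{align*}
\end{lem}
\begin{proof}
For $\kappa>0$ take $w_j:=\Omega_{jj}/\kappa$, so that $S=(I+\kappa R)^{-1}$.
The eigenvalues $r_p>0$ of $R$ satisfy $\sum_pr_p=N$ and
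$\sum_p(1-r_p)^2=N\delta$. Jensen's inequality with the weights $r_p/N$ shows
\begin{align*}
\tr S(I-S)=\sum_p\frac{\kappa r_p}{(1+\kappa r_p)^2}
\geq\frac{N\kappa}{(1+\kappa(1+\delta))^2}.
\end{align*}
The choice $\kappa=1/(1+\delta)$ and \eqref{eq:cover} give the first claim.

For the second claim we may assume $\beta>0$. Put
$s:=(3\beta/(16d))^{1/2}<1/2$ and choose $\kappa$ with $s=1/(1+\kappa)$. By
Jensen's inequality and $R_{jj}=1$ we have $S_{jj}\geq s$. Moreover
$1/w_j=\kappa(1-b_j)$ and $\sum_jS_{jj}^2\leq\tr S^2$. Hence \eqref{eq:point}
implies
\begin{align}\label{eq:beta}
\frac{N\beta s}2\leq\kappa s^2N\beta
\leq(1+\kappa)\tr S^2-\tr S+\frac d3\tr S^3.
\end{align}
The eigenvalues $s_p=1/(1+\kappa r_p)$ satisfy $s_p-s=(1-s)(1-r_p)s_p$. Since
$\sum_p(1-r_p)=0$, we get
\begin{align*}
(1+\kappa)\tr S^2-\tr S=\kappa\sum_p(1-r_p)s_p^2
=\kappa\sum_p(1-r_p)(s_p^2-s^2)\leq\kappa N\delta.
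\end{align*}
Also $s_p^3\leq4s^3+4|s_p-s|^3\leq4s^3+4(1-r_p)^2$. We insert both bounds into
\eqref{eq:beta} and use $4ds^3/3=\beta s/4$ to arrive at
$\beta s/4\leq(1/s+4d/3)\,\delta$. This means
$\delta\geq3\beta^2/\big(64d(1+\sqrt{\beta d/3})\big)$, which implies the
claim.
\end{proof}

To obtain exponential probabilities we leave out many points at once. Let
$\Delta_T:=\det(I+U_TU_T^\top)$.

\begin{lem}\label{lem:block}
There is an absolute constant $c_1>0$ with the following property. Let
$1\leq m\leq N/100$ be an integer such that $\tr S(I-S)\leq m$ for all
positive weights. Then a uniformly distributed subset $T$ of size $m$
satisfies $\Delta_T>(c_1N/m)^{m/2}$ with probability at least
$1-5\e^{-m/128}$.
\end{lem}
\begin{proof}
Let $v_1,\ldots,v_N\in\R^N$ have Gram matrix $\Omega$, and let $P_T$ be the
orthogonal projection onto the span of $v_j$, $j\in T$. Put $B:=96$ and
$\vartheta:=Bm/N<1$.

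\emph{Step 1: most of these spans are close to one subspace.} We use a scaling
in the style of Forster \cite{For}. The function
$\theta\mapsto\log\det(I+\sum_j\e^{\theta_j}v_jv_j^\top)
-\vartheta\sum_j\theta_j$ is coercive on $\R^N$. Indeed, expanding the
determinant in principal minors shows that it exceeds a positive multiple of
$\prod_j(1+\e^{\theta_j})$. At a minimizer set
\begin{align*}
\tilde v_j:=\e^{\theta_j/2}v_j,\qquad
\Xi:=\sum_j\tilde v_j\tilde v_j^\top,\qquad
z_j:=(I+\Xi)^{-1/2}\tilde v_j.
\end{align*}
Stationarity says $|z_j|^2=\vartheta$ for all $j$. Since
$\sum_iz_iz_i^\top\preceq I$, we also have
$\sum_i\ip{z_i}{z_j}^2\leq\vartheta$.

Let $W$ be spanned by the eigenvectors of $\Xi$ with eigenvalue at least $1$,
and let $P$ project onto $W^\perp$. Then
$\dim W\leq2\tr\Xi(I+\Xi)^{-1}=2Bm$. The eigenvalues of $\Xi$ are those of
$K_w^{-1}$ for $w_j=\e^{-\theta_j}$, and hence
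\begin{align*}
\sum_j|P\tilde v_j|^2\leq4\tr\Xi(I+\Xi)^{-2}=4\tr S(I-S)\leq4m.
\end{align*}
Let $G_1$, $G_2$, $G_3$ be the Gram matrices of $\tilde v_j$, $z_j$ and
$P\tilde v_j$ for $j\in T$, respectively. Then $G_2\preceq G_1$ and
$G_3\preceq G_1$. In particular, $G_1$ has at most
$4\vartheta^{-2}\norm{G_2-\vartheta I}_F^2$ eigenvalues below $\vartheta/2$.
Evaluating the trace in an eigenbasis of $G_1$ gives
\begin{align*}
X(T):=\tr PP_T=\tr G_1^{-1}G_3
\leq\frac4{\vartheta^2}\norm{G_2-\vartheta I}_F^2+\frac2\vartheta\tr G_3.
\end{align*}
The bounds above give $\E\norm{G_2-\vartheta I}_F^2\leq m^2\vartheta/N$ and
$\E\tr G_3\leq4m^2/N$. Thus $\E X(T)\leq12m/B=m/8$. Exchanging one element of
$T$ changes $X(T)$ by at most $1$. Revealing the elements of $T$ one by one
therefore gives a martingale with increments bounded by $1$, and Azuma's
inequality shows that $X(T)>m/4$ has probability at most $\e^{-m/128}$.

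\emph{Step 2: counting.} Let $\Theta:=(c_1N/m)^{m/2}$, and let $\mathcal A$ be
the family of all $T$ of size $m$ with $X(T)\leq m/4$ and
$\Delta_T\leq\Theta$. By \eqref{eq:UT} and the Cauchy--Binet formula,
\begin{align*}
\Delta_T=\sum_{|T'|=m}\frac{(\det\Omega_{TT'})^2}{(\det\Omega_{TT})^2}.
\end{align*}
Let $e_T$ be the exterior product $\bigwedge_{j\in T}v_j$, normalized to
length one. Then $\ip{e_T}{e_{T'}}^2$ equals
$(\det\Omega_{TT'})^2/(\det\Omega_{TT}\det\Omega_{T'T'})$. The pairing used
for \eqref{eq:sym} now gives
\begin{align}\label{eq:wedge}
\Big\Vert\sum_{T\in\mathcal A}e_T\otimes e_T\Big\Vert_F^2
=\sum_{T,T'\in\mathcal A}\ip{e_T}{e_{T'}}^2\leq|\mathcal A|\,\Theta.
\end{align}
Fix an orthonormal basis of $\R^N$ made up of bases of $W$ and $W^\perp$. The
squared coordinates of $e_T$ form a probability distribution on the
$m$-element subsets of this basis. By Cauchy--Binet, a basis vector $u$ is
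included with probability $\ip{u}{P_Tu}$. The expected number of vectors from
$W^\perp$ is thus $X(T)$. Let $\Pi$ project onto the coordinates that involve
at most $m/2$ vectors from $W^\perp$. Markov's inequality shows
$|\Pi e_T|^2\geq1/2$ for $T\in\mathcal A$, and the usual bound on sums of
binomial coefficients shows
$\mathrm{rank}\,\Pi\leq(2\e B)^m(2\e N/m)^{m/2}$. By Cauchy--Schwarz and
\eqref{eq:wedge},
\begin{align*}
\frac{|\mathcal A|^2}4
\leq\Big(\tr\Pi\sum_{T\in\mathcal A}e_T\otimes e_T\Big)^2
\leq\mathrm{rank}\,\Pi\cdot|\mathcal A|\,\Theta.
\end{align*}
As $\binom Nm\geq(N/m)^m$, the probability of $\mathcal A$ is at most
$4(8\e^3B^2c_1)^{m/2}$. For $c_1:=(8\e^5B^2)^{-1}$ this equals $4\e^{-m}$.
\end{proof}

\subsection{Proofs related to Section \ref{sec:cat}}\label{app:cat}

Let $Z$ consist of $N=n+1$ independent draws from $\P_X$. Put
$\alpha^*:=\Omega\,(f^*(x_j))_{j\leq N}$ and
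$\varepsilon_j:=\alpha^*_j/\Omega_{jj}$. By \eqref{eq:UT}, $\varepsilon_j$ is
the error at $x_j$ of the interpolant of the noiseless values at the other
points. The bias-variance decomposition, exchangeability and \eqref{eq:sym}
show that under (VAR)
\begin{align}\label{eq:bv}
\E\,\cE(f_{D,\gamma})\geq\E\,\varepsilon_1^2+\sigma^2\,\E\,\delta.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:mean} and Corollary \ref{cor:rate}]
The first claim follows from \eqref{eq:bv}, Lemma~\ref{lem:delta} and
$\cN(Z,\gamma)\leq\cN(\supp\P_X,\gamma)$. For every bounded set $X$ we have
$\E\,\cN(Z,\gamma)\leq\cN(X,\gamma)+N\P_X(\R^d\setminus X)$. For fixed
$\gamma$ this shows $\cN(Z,\gamma)/N\to0$ in probability, and hence
$\E\,\delta\to\infty$. Finally, (DIM) and monotonicity give
$\cN(\supp\P_X,\gamma)\leq\Cdim\min\{\gamma,1\}^{-\varrho}$.
\end{proof}

We use the following result of Rudelson and Vershynin
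\cite[Theorem 1.1]{RV}. If a random vector has independent coordinates with
densities bounded by $1/\sigma$, then its orthogonal projection onto any
$r$-dimensional subspace has a density bounded by $(C/\sigma)^r$. Here
$C\geq1$ is an absolute constant.

\begin{proof}[Proof of Theorem \ref{thm:prob}]
Let $c_2\leq1/100$ be a small absolute constant to be fixed below, and set
$c:=c_2/256$, $m:=\lfloor c_2n/M^2\rfloor$ and $N:=n+m$. The assumption on $M$
gives $c_2n/M^2\geq20dn/\tau_n(\gamma)\geq1$, and so
\begin{align*}
m\geq\frac{c_2n}{2M^2}\geq\frac{10dn}{\tau_n(\gamma)}.
\end{align*}
Draw $m$ further inputs, indexed by $T$, and let $Z$ be the set of all $N$
inputs. Given $Z$, the new inputs form a uniformly distributed subset. By
\eqref{eq:cover} and $N\leq2n$, Lemma~\ref{lem:block} applies. Hence, with
probability at least $1-5\e^{-m/128}$,
\begin{align}\label{eq:det}
\Delta_T>(c_1M^2/c_2)^{m/2}.
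\end{align}

Assume (DEN) and condition on inputs satisfying \eqref{eq:det}. The values of
$f_{D,\gamma}-f^*$ at the new inputs are $U_T\xi+b$, where
$\xi_i:=y_i-f^*(x_i)$ and $b$ is a fixed vector. Let
$\varsigma_1,\ldots,\varsigma_r$ be the singular values of $U_T$ that are at
least $1$, so that $r\leq m$ and $\prod_i\varsigma_i^2\geq2^{-m}\Delta_T$.
Consider the event
\begin{align*}
F:=\{|U_T\xi+b|^2\leq2M\sigma^2m\}.
\end{align*}
On $F$, the projection of $\xi$ onto the span of the corresponding right
singular vectors lies in an ellipsoid with semi-axes
$\sigma\sqrt{2Mm}/\varsigma_i$. A ball of radius $\sqrt m$ in $\R^r$ has
volume at most $(2\pi)^{r/2}\e^{m/2}$. So the conditional probability of $F$
is at most $(8\pi\e C^2M)^{m/2}\Delta_T^{-1/2}$. By \eqref{eq:det} this is at
most $\e^{-m}$ if $c_2$ is small enough. Altogether, $F$ has probability at
most $6\e^{-m/128}$.

On the other hand, if $\cE(f_{D,\gamma})\leq M\sigma^2$, then by Markov's
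inequality $F$ has probability at least $1/2$ given $D$. The first claim
follows, since $m/128\geq cn/M^2$.

Now assume (VAR), and suppose that the conditional expectation of
$\cE(f_{D,\gamma})$ is at most $M\sigma^2$. Given $x_1,\ldots,x_n$, we then
have $\norm{U_T}_F^2\leq2Mm$ with probability at least $1/2$. By the AM--GM
inequality this implies $\Delta_T\leq(3M)^m$, which is incompatible with
\eqref{eq:det} if $c_2\leq c_1/9$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:select}]
By (DIM) we have $\inf_{\gamma\geq\gamma_n}\tau_n(\gamma)\to\infty$. For each
$M\in\N$ apply Theorem~\ref{thm:prob}, a union bound and the Borel--Cantelli
lemma.
\end{proof}

\subsection{Proofs related to Section \ref{sec:inc}}

We use the notation introduced for \eqref{eq:bv}.
Proposition~\ref{prop:nn} follows from \eqref{eq:bv}, the second bound of
Lemma~\ref{lem:delta}, Jensen's inequality and
$b_j\geq\max_{i\neq j}K_{ij}^2$.

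\begin{proof}[Proof of Theorem \ref{thm:incons} under (i)]
By Corollary~\ref{cor:rate} there is a $C_0$ such that the expected excess
risk is at least $\sigma^2$ whenever $n\geq C_0$ and
$n\gamma^\varrho\geq C_0$. So let $n\gamma^\varrho\leq C_0$. By \eqref{eq:bv}
it suffices to bound $\E\,\varepsilon_1^2$ from below. Constants $C\geq1$ may
change from line to line, but they do not depend on $n$ or $\gamma$.

We work in rescaled units and write $r_{ij}:=|x_i-x_j|$. Let
$\phi(r):=1+\log(2/r)$ for $r\leq1$ and $\phi(r):=r^{-\varrho-1}$ for $r>1$,
and put $\Lambda_i:=1+\sum_{l\neq i}\phi(r_{il})$. By (MASS), the event
$r_{il}\leq r$ has probability at most $Cr^\varrho/n$ given $x_i$. Hence
$n\,\E(\phi(r_{il})^q\,|\,x_i)\leq C_q$ for every $q\in\N$. Given $x_i$, the
summands of $\Lambda_i$ are independent. Expanding powers thus shows that each
moment of $\Lambda_i$ is bounded uniformly in $n$ and $\gamma$. Moreover, for
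$t\geq1$,
\begin{align}\label{eq:Lambda}
|\{l:r_{il}\leq t\}|\leq t^{\varrho+1}\Lambda_i,\qquad
\sum_l\e^{2r_{il}-r_{il}^2/2}\leq C\Lambda_i.
\end{align}

\emph{Step 1: a bound on $\Omega_{jj}$.} Let $\chi$ be the characteristic
function of the uniform distribution on $[-2\sqrt d,2\sqrt d]^d$. Then
$|\chi(x)|\leq1/2$ for $|x|\geq1$. For an integer $L$ define
\begin{align*}
h_i(x):=k(x,x_i)\,\chi(x-x_i)^L\prod_{l\neq i,\ r_{il}\leq1}
\frac{\sin\big(\ip{x_l-x}{x_l-x_i}/r_{il}\big)}{\sin r_{il}}.
\end{align*}
We have $h_i(x_i)=1$, and $h_i(x_l)=0$ if $0<r_{il}\leq1$. As $\sin r\geq r/2$
on $[0,1]$, the product is at most $\e^{\Lambda_i}$ in modulus. By
\eqref{eq:Lambda}, a suitable $L\leq C\Lambda_i$ ensures
\begin{align}\label{eq:dominant}
\sum_{l\neq i}|h_i(x_l)|\,\e^{r_{il}}
\leq C\Lambda_i\e^{\Lambda_i}2^{-L}\leq\frac12.
\end{align}
The function $h_i/k(\cdot,x_i)$ is the Fourier transform of a measure of total
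variation at most $\e^{\Lambda_i}$, supported in $|\omega|\leq2dL+\Lambda_i$.
By \eqref{eq:onb}, the function $k(\cdot,x_i)\e^{\ii\ip{\omega}{\cdot}}$ has
norm $\e^{|\omega|^2/2}$ in the complexification of $H$. Consequently
$2\norm{h_i}\leq\e^{a_i}$, where $a_i:=C\Lambda_i^2$.

Fix $j$ and let $g:=\sum_l\Omega_{lj}k_l$, so that $\norm g^2=\Omega_{jj}$.
Choose $i$ to maximize $|\Omega_{ij}|\e^{-r_{ij}}$. Then
$|\Omega_{lj}|\leq|\Omega_{ij}|\e^{r_{il}}$ for all $l$, and
\eqref{eq:dominant} gives
\begin{align*}
\norm g\,\norm{h_i}\geq\Big|\sum_l\Omega_{lj}h_i(x_l)\Big|
\geq\frac{|\Omega_{ij}|}2\geq\frac{\Omega_{jj}\e^{r_{ij}}}2.
\end{align*}
We conclude that $\Omega_{jj}\leq\max_i\e^{2(a_i-r_{ij})}$.

\emph{Step 2: the bias.} For $t\geq1$ call an index $l$ bad if $a_i-r_{il}>t$
for some $i$. By \eqref{eq:Lambda}, there are at most
$\sum_ia_i^{\varrho+1}\Lambda_i\mathbf 1_{\{a_i>t\}}$ bad indices. By the
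moment bounds and exchangeability, a given index is therefore bad with
probability at most $C/t$. If $l$ is not bad, then Step 1 and the triangle
inequality give $\Omega_{jj}\leq\e^{2t+2r_{jl}}$ for all $j$, and hence
\begin{align*}
|f^*(x_l)|=\Big|\sum_jK_{lj}\Omega_{jj}\varepsilon_j\Big|
\leq\e^{2t}\sum_j|\varepsilon_j|\,\e^{2r_{jl}-r_{jl}^2/2}.
\end{align*}
We sum over these $l$, use \eqref{eq:Lambda} and take expectations. Two
applications of the Cauchy--Schwarz inequality then yield
\begin{align*}
\norm{f^*}_{L_1(\P_X)}\leq\sqrt{C/t}\,\norm{f^*}_{L_2(\P_X)}
+C\e^{2t}(\E\,\varepsilon_1^2)^{1/2}.
\end{align*}
For a large fixed $t$, this is the required lower bound.
\end{proof}

Condition (ii) enters through the next lemma. Its proof is a translation
argument known from leverage bounds for sums of exponentials, cf.\ \cite{CP}.

\begin{lem}\label{lem:norm}
Let $f^*$ satisfy (ii) and let $\gamma^2\leq4\eta$. For every finite
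$B\subset\R^d$, the minimum norm interpolant $g_B$ of $f^*$ on $B$ satisfies
$\norm{g_B}_{H_\gamma}^2\leq C|B|$, where $C$ depends only on $d$, $\mu$ and
$\eta$.
\end{lem}
\begin{proof}
In rescaled units write $g_B=\sum_j\alpha_jk_j$ and
$q(\omega):=\sum_j\alpha_j\e^{\ii\ip{\omega}{x_j}}$. Then $\norm{g_B}^2$ is
the integral of $|q|^2$ with respect to the standard normal distribution. The
span $E$ of these exponentials has dimension $|B|$. For an
$L_2([0,1]^d)$-orthonormal basis $(q_p)$ of $E$, the function $\sum_p|q_p|^2$
has integral $|B|$ over $[0,1]^d$, so it is at most $|B|$ at some point of
this cube. Since $E$ is translation invariant, it follows for every $\omega$
that
\begin{align*}
|q(\omega)|^2\leq|B|\int_{\omega+[-1,1]^d}|q|^2
\leq|B|\,(2\pi)^{d/2}\e^{d+|\omega|^2}\norm{g_B}^2.
\end{align*}
Finally, $\norm{g_B}^2=\sum_j\alpha_jg_B(x_j)
=\int q(\gamma\omega/\sqrt2)\d\mu(\omega)$. Inserting the bound on $q$ gives
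the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:incons} under (ii)]
Suppose that $\E\,\cE(f_{D,\gamma_n})\to0$ along a subsequence. By
\eqref{eq:bv} and Lemma~\ref{lem:delta} we then have
$\E\,\varepsilon_1^2\to0$ and $\E\,\beta\to0$. The distance of a new input to
its nearest neighbor in the sample tends to zero almost surely, so
Proposition~\ref{prop:nn} also gives $\gamma_n\to0$.

Let $G:=\{j:b_j\leq\e^{-2}\}$ and let $B$ be its complement, so that
$|B|\leq\e^2N\beta$. The points in $G$ have mutual distances at least
$\gamma_n$. By a packing argument the row sums of $K_{GG}$, and thus its
operator norm, are bounded by a constant $C_d$. Let
$g_Z=\sum_j\alpha_j^*k_j$ be the interpolant of $f^*$ on $Z$. Then $g_B$ is
the orthogonal projection of $g_Z$ onto the span of $k_j$, $j\in B$, and hence
$\norm{g_Z-g_B}\leq\norm{\sum_{j\in G}\alpha_j^*k_j}$. Since
$\Omega_{jj}\leq2$ on $G$, we obtain
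\begin{align*}
\sum_{j\in G}f^*(x_j)^2\leq C_d\norm{g_Z}^2
\leq C_d\Big(\norm{g_B}^2+4C_d\sum_{j\in G}\varepsilon_j^2\Big).
\end{align*}
As $f^*$ is bounded, Lemma~\ref{lem:norm} now gives
$\norm{f^*}_{L_2(\P_X)}^2\leq C(\E\,\beta+\E\,\varepsilon_1^2)\to0$, which is
a contradiction.
\end{proof}

For Theorem~\ref{thm:uniform} we need a deterministic bound for small widths.
It uses a rank argument, as do the lower bounds for Gaussian mixtures in
\cite{MWY}.

\begin{lem}\label{lem:rank}
Let $Q$ be a cube, $0\neq f\in L_2(Q)$ and $C_0>0$. There are $c,\gamma_0>0$
such that $\norm{g-f}_{L_2(Q)}^2\geq c$ whenever $\gamma\leq\gamma_0$,
$n\gamma^d\leq C_0$ and $g=\sum_{i=1}^n\alpha_ik_\gamma(\cdot,x_i)$, with
arbitrary $\alpha_i$ and $x_i$.
\end{lem}
\begin{proof}
Extend $f$ by zero. Choose $a>0$ such that $X:=\{|f|\geq a\}$ has Lebesgue
measure $v>0$, and put $s:=(v/(2C_0))^{1/d}$. Let $\mathcal L$ be the
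intersection of $X$ with a uniformly shifted copy of $s\gamma\Z^d$. Then
$\E|\mathcal L|=v(s\gamma)^{-d}\geq2n$. For $z,z'\in\mathcal L$ define
\begin{align*}
\Phi_{zz'}:=\e^{-|z-z'|^2/(4\gamma^2)},\qquad
F_{zz'}:=f(z)\,\Phi_{zz'},\qquad
G_{zz'}:=g\Big(\frac{z+z'}2\Big)\Phi_{zz'}.
\end{align*}
By the parallelogram law,
$G_{zz'}=\sum_i\alpha_i\e^{-|z-x_i|^2/(2\gamma^2)}
\e^{-|z'-x_i|^2/(2\gamma^2)}$, so $G$ has rank at most $n$. The matrix $\Phi$
is a principal submatrix of the convolution with $(\e^{-s^2|h|^2/4})_h$ on
$\Z^d$. By Poisson summation, the symbol of this convolution is bounded below
by some $\lambda>0$ depending only on $s$ and $d$. Hence all singular values
of $F$ are at least $a\lambda$, and the Eckart--Young theorem gives
$\norm{G-F}_F^2\geq a^2\lambda^2(|\mathcal L|-n)$. We average over the shift
and multiply by $(s\gamma)^d$. Since the midpoints $(z+z')/2$ lie in $Q$, we
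get
\begin{align*}
\frac{a^2\lambda^2v}2\leq2\sum_{h\in\Z^d}\e^{-s^2|h|^2/2}
\Big(\norm{g-f}_{L_2(Q)}^2+\norm{f(\cdot+s\gamma h/2)-f}_{L_2(\R^d)}^2\Big).
\end{align*}
The contribution of the last norm tends to zero as $\gamma\to0$ by dominated
convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Since (DIM) holds with $\varrho=d$, there is a $C_0\geq1$ such that
Theorem~\ref{thm:prob} applies with $M=1$ whenever $n\geq C_0$ and
$n\gamma^d\geq C_0$. For large $n$, Lemma~\ref{lem:rank} covers all widths
with $n\gamma^d\leq C_0$ and all samples. A union bound proves (i).

For (ii) let $\bar\gamma:=\exp(n^{1/3})$, and let $K_\gamma$ be the kernel
matrix of $x_1,\ldots,x_n$. We first bound $K_{\bar\gamma}^{-1}$. After
rescaling by a constant, which changes $\bar\gamma$ by an irrelevant constant
factor, we may assume $\supp\P_X\subset[-1,1]^d$. Fix $j$ and condition on the
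other inputs. As $d\geq2$, some polynomial $p$ of degree at most
$L:=\lceil\sqrt{2n}\,\rceil$ vanishes at them and has supremum norm one on
$[-1,1]^d$. The Markov brothers' inequality gives
$|\partial^\nu p(0)|\leq L^{2L}$ for all $\nu$. By the rescaled version of
\eqref{eq:onb}, the function $p\,k_{\bar\gamma}(\cdot,0)$ thus has
$H_{\bar\gamma}$-norm at most $\exp(O(n^{5/6}))$.

The Remez inequality of \cite{BG} states that
$\sup_{X}|p|\leq(4d\,\mathrm{vol}\,X/\mathrm{vol}\,X')^L\sup_{X'}|p|$ for a
convex body $X$ and a measurable $X'\subset X$. Since the density is bounded,
it follows that $|p(x_j)|>n^{-2L}$ with probability $1-O(n^{-2})$. Now
$(K_{\bar\gamma}^{-1})_{jj}$ is the smallest squared norm of a function that
equals one at $x_j$ and vanishes at the other inputs. Therefore, with
probability $1-O(1/n)$,
\begin{align*}
\tr K_{\bar\gamma}^{-1}\leq\Theta:=\exp(n^{9/10})
\qquad\text{and}\qquad|y|\leq n,
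\end{align*}
where $y:=(y_1,\ldots,y_n)$ and the second bound follows from
$\E|y|^2=O(n)$.

For $\gamma<\bar\gamma$, the matrix $K_\gamma$ is the entrywise product of
$K_{\bar\gamma}$ and a positive semidefinite matrix with unit diagonal. By the
Schur product theorem, $\norm{K_\gamma^{-1}}\leq\Theta$ for all these $\gamma$.
It follows that for $x\in\supp\P_X$ the derivative of
$f_{D,\gamma}(x)=\sum_ik_\gamma(x,x_i)(K_\gamma^{-1}y)_i$ with respect to
$t:=\gamma^{-2}$ is $O(n^{5/2}\Theta^2)$. The widths not covered by
Lemma~\ref{lem:rank} correspond to an interval of values of $t$ of length
$O(n)$. Take a grid of mesh $n^{-4}\Theta^{-2}$ in this interval. It has
$\e^{o(n)}$ points, so (i) applies to it. Between neighboring grid points,
$\cE(f_{D,\gamma})^{1/2}$ changes by $O(n^{-3/2})$. This proves (ii), after
decreasing $c$.
\end{proof}

\end{document}
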